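\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ot}{\tilde O}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{$\eps\pmax$-Additive Approximation of Knapsack\\ in Nearly $(\min,+)$-Convolution Time}
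\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao, and independently Chen, Lian, Mao and Zhang, showed that \emph{Knapsack} can be solved up to a loss of $\eps\opt$ in $\Ot(n+\eps^{-2})$ time. The exponent $2$ has since been replaced by the exponent $\rho<2$ of $(\min,+)$-convolution. We reduce the loss from an $\eps$ fraction of the optimum to an $\eps$ fraction of \emph{a single item}. For every fixed $\eta>0$, our randomized algorithm finds a feasible solution of profit at least $\opt-\eps\pmax$ in time
\[
\Ot\big(n+(n/\eps)^{2/3+\eta}+\eps^{-\rho-\eta}\big).
\]
With current convolution algorithms this is $\Ot((n+1/\eps)^{1.835})$. The same running time follows for the FPTAS with a cardinality constraint. We cover the possible solutions by Macbeath regions of a low-dimensional linear program, in a recursion of constant depth, and use Fourier analysis to show that each step makes progress.
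\end{abstract}

\section{Introduction}

An instance of \emph{Knapsack} has a capacity $W$ and $n$ items with positive integer profits $p_i$ and weights $w_i\le W$. A set of items is feasible if it weighs at most $W$, and $\opt$ is the largest profit of a feasible set. We write $\pmax=\max_i p_i$, so $\pmax\le\opt\le n\pmax$. The problem is NP-hard, but it has \emph{fully polynomial-time approximation schemes} (FPTASes), which lose at most $\eps\opt$ in time $\poly(n,1/\eps)$.

\begin{table}[h]
\centering
\caption{Recent approximation schemes for Knapsack.}\label{tab}
\begin{tabular}{l|l|l}
\hline\hline
Time & Loss & Reference\\ \hline
$\Ot(n+\eps^{-12/5})$ & $\eps\opt$ & Chan \cite{Chan18}\\
$\Ot(n+\eps^{-9/4})$ & $\eps\opt$ & Jin \cite{Jin19}\\
$\Ot(n+\eps^{-11/5})$ (randomized) & $\eps\opt$ & Deng, Jin and Mao \cite{DJM23}\\
$\Ot(n+\eps^{-2})$ & $\eps\opt$ & Mao \cite{Mao24}; Chen et al.\ \cite{CLMZ24}\\
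$\Ot(n+\eps^{-\rho})$ & $\eps\opt$ & Chen et al.\ \cite{CLMZ26}\\
$\Ot(n+(n/\eps)^{2/3+\eta}+\eps^{-\rho-\eta})$ (randomized) & $\eps\pmax$ & \textbf{This work}\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab} lists the latest schemes. The quadratic bound of \cite{Mao24,CLMZ24} matched a lower bound under the $(\min,+)$-convolution hypothesis \cite{CMWW19,KPS17}. Alman and Vassilevska Williams \cite{AV26} then refuted that hypothesis. Chen, Lian, Mao and Zhang \cite{CLMZ26} showed that any convolution exponent $\rho$ carries over to the FPTAS.

Exact algorithms for small integers have developed in parallel. Bringmann \cite{Bri24} and Jin \cite{Jin24} obtained a nearly quadratic dependence on the largest item. Zhou \cite{Zhou26} obtained time $\Ot(n+\pmax^{\max(\rho,3/2)+\eta})$; the numerical bound in \cite[Corollary~1.3]{Zhou26} corresponds to $\rho=1.834$. Chen, Mao and Zhang \cite{CMZ26a,CMZ26b} treat bounded integer programs with few constraints.

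A loss of $\eps\pmax$ strengthens both kinds of guarantee. It gives an FPTAS, and it gives the exact optimum when $\eps<1/\pmax$. It also remains meaningful when $\opt\ge\pmax/\eps$, where the greedy solution already meets the FPTAS guarantee. The algorithms above reach it only after $\eps$ is divided by $\opt/\pmax$, which takes time about $(n/\eps)^{\rho}$ in the worst case. We remove this blow-up.

\begin{theorem}\label{thm:main}
For every fixed $\eta>0$, a randomized algorithm returns a feasible set that, with high probability, has profit at least $\opt-\eps\pmax$. Its running time is
\begin{equation}\label{eq:time}
\Ot\big(n+(n/\eps)^{2/3+\eta}+\eps^{-\rho-\eta}\big).
\end{equation}
\end{theorem}

For $\rho=1.834$ the bound is $\Ot((n+1/\eps)^{1.835})$, and it is $\Ot(\eps^{-1.835})$ whenever $n\le\eps^{-7/4}$. It has two consequences for multiplicative approximation.

\begin{corollary}\label{cor:main}
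\begin{enumerate}
\item[(a)] Knapsack can be $(1-\eps)$-approximated in time \eqref{eq:time} with $\eps$ replaced by the larger number $\min\{1,\eps\opt/\pmax\}$.
\item[(b)] Knapsack with an upper bound on the number of chosen items can be $(1-\eps)$-approximated in time \eqref{eq:time}.
\end{enumerate}
\end{corollary}

For comparison with (b), the scheme of Li, Lee and Shroff \cite{LLS22} takes $\Ot(n+\min(t,1/\eps)^2\eps^{-2})$ time when at most $t$ items may be chosen.

The bound one would like in Theorem~\ref{thm:main} is $\Ot(n+\eps^{-\rho})$, and we fall short of it in two ways. We lose $\eta$ in the exponent. In addition, the middle term of \eqref{eq:time} dominates when $\eps^{1-3\rho/2}<n<\eps^{-2}$. For instances with $\opt=O(\pmax)$ we gain nothing over \cite{CLMZ26}.

Two ideas come from Chen, Mao and Zhang \cite{CMZ26a,CMZ26b}: measuring the depth of a solution in the epigraph of the fractional cost function, and handling removed items by convolution tables. Their algorithms are exact and need small integer coefficients. Our algorithm allows arbitrary profits and never rounds them to the target accuracy across a whole solution. We also use Macbeath regions \cite{Mac52}, in the manner of cap coverings \cite{BL88}; the Fourier method for dense subset sums \cite{GM91}; short relations found by pigeonhole \cite{ES06}; and color coding \cite{Bri17}.

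\section{Technical Overview}

\subsection{Problem Statement}
Scale the profits to values $a_i\in[0,1]$ and call the weights costs. Given an unknown optimal set $X$, we want a set of no larger cost whose value is within $\eps$ of that of $X$. The set $X$ may differ from the greedy solution in $\Omega(n)$ items. Rounding each $a_i$ to a multiple of $\eps$ would therefore create an error of order $n\eps$.

\subsection{Reduction to Few Changes}
If $X$ differs from a known set in few items, rounding is harmless and color coding finds the changes. We reach this situation through a tree of constant depth. Each node has a center set and a weighted Hamming ball around it. On passing to a child, we remove some items, of which only few can differ from the child's center.

We measure a node through its \emph{frequencies}, the numbers $\theta$ for which the $\theta a_i$ are very close to integers. A node with many frequencies has few possible sums, so its convolutions are short. The total size of the nodes grows only by logarithmic factors per level.

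\subsection{Choosing the Centers via Convex Geometry}
The frequencies give each item a constant number of integer coordinates. Let $g$ be the least fractional cost of a given position in these coordinates. The children correspond to a packing of Macbeath regions of the epigraph of $g$, so their volumes add up correctly.

Consider the region that belongs to $X$. If it is thin, or if its cheap items have a new frequency, then the child is much smaller than its parent. Otherwise the cheap items can produce every nearby sum. In that case we replace $X$ by a set that costs no more and lies very close to a fractional optimum, and the ball shrinks.

A replacement moves the value of $X$ slightly, and a long sequence of them would accumulate error. We give the linear program a small slack in the value and replace $X$ at most once per level. This plays the role of the non-accumulating rounding in \cite{Mao24}.

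\section{Preliminaries}

We identify sets with their indicator vectors and write $a(X)=\sum_{i\in X}a_i$. To \emph{flip} an item is to change its membership. For a symmetric convex body $G$, we write $\|\cdot\|_G$ for its norm and $G^\circ$ for its polar. In fixed dimension, $\vol(G)\vol(G^\circ)=\Theta(1)$. Logarithms are binary.

Fix $\rho\in[1,2]$ such that the $(\min,+)$-convolution of two length-$s$ arrays of $b$-bit integers takes $s^\rho\poly(b,\log s)$ time, possibly with bounded error. Infinite entries and witnesses reduce to this case in the usual way. Let $\beta$ be the largest bit length of an input number plus $\log(n/\eps)$. The notation $\Ot$ hides factors $\poly(\beta)$, whose degree may depend on $\eta$.

\subsection{Problem Statements}
\begin{prob}\label{prob}
We are given values $a_i\in[0,1]$, positive integer costs $c_i$, and a set $H_0\subseteq[n]$. Output a list of sets, each represented implicitly and labelled with its cost and, up to $\eps$, its value. For every fixed $X$ with $|a(X)-a(H_0)|\le1$, with high probability the list must contain a set $Y$ with
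\[
c(Y)\le c(X)\qquad\text{and}\qquad |a(Y)-a(X)|\le\eps .
\]
\end{prob}

\begin{theorem}\label{thm:list}
Problem~\ref{prob} can be solved in time \eqref{eq:time}, including the recovery of any one listed set.
\end{theorem}

The term $\eps^{-\rho}$ is necessary here. To convolve two arrays of length $s$, use their entries, shifted to be positive, as the costs of items with values $0.3+i/(100s)$ and $0.5+j/(100s)$. A set with value in $[0.79,0.83]$ has one item of each kind. So for $H_0=\emptyset$ and $\eps=1/(300s)$, the list reveals the convolution.

\subsection{Parameters}
We may assume that $1/\eps$ is a power of two. Fix an integer $d\ge10$ that is large compared with $1/\eta$. For a power of two $M$, put
\[
K=M^d,\quad Q=K^d,\quad R=M^3,\quad \Delta=\eps/K,\quad \delta=\Delta/K^5,\quad L=3\log Q .
\]
Choose the least $M$ for which $Q\ge\max(n,1/\eps)$ and $M$ exceeds a sufficiently large constant power of $\beta+\log Q$. Then $K=\Ot((n/\eps)^{1/d})$ and $1/\delta\le Q^2$, and each factor $\Ot(1)$ in the analysis is at most $M^{1/10}$. Constants in $O(\cdot)$ may depend on $d$, \emph{except that the exponent in $K^{O(1)}$ is always absolute}.

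Round each $a_i$ down to a multiple of $Q^{-3}$. This changes any value by at most $\delta$. Next multiply the costs by $Q^{50d^2+2}$ and add independent random integers from $[Q^{50d^2}]$. Strict comparisons between sets are preserved, and the old cost of a set can be read from the new one. By a union bound, with high probability the costs are \emph{generic}: no nonzero integer vector with at most $3d+3$ nonzero entries, each of size at most $Q^{10d}$, is orthogonal to $c$. We assume this from now on.

Put $b_i=\lfloor a_i/\delta\rfloor$. Items with equal $b_i$ form a \emph{bucket}. A \emph{relation} is a nonzero $u\in\{0,\pm1\}^n$ with at most $L$ nonzero entries and $b\cdot u=0$. It satisfies $|a\cdot u|\le L\delta$. By pigeonhole on subset sums, any $L$ items support a relation. A \emph{basis} of a set is a maximal subset that supports no relation. It has fewer than $L$ items, and each other item of the set forms a relation with some of them. \emph{Successive bases} are obtained by repeatedly deleting a basis of what remains.

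\section{Summary of Previous Techniques}

\subsection{Known Lemmas}
For a point $p$ of a convex set $G$, let $S_p=\{s:p\pm s\in G\}$. This is the Macbeath region at $p$, moved to the origin.

\begin{lemma}\label{lem:mac}
If $q\in G\cap(p+\lambda S_p)$, then $S_q\subseteq(1+\lambda)S_p$. If also $\lambda\le1$, then $(1-\lambda)S_p\subseteq S_q$.
\end{lemma}
\begin{proof}
Write $q=p+\lambda s$ with $s\in S_p$. The two claims follow from
\[
p\pm\tfrac{t}{1+\lambda}=\tfrac1{1+\lambda}(q\pm t)+\tfrac\lambda{1+\lambda}(p-s),\qquad
q\pm(1-\lambda)t=\lambda(p+s)+(1-\lambda)(p\pm t).\qedhere
\]
\end{proof}

For $G\subseteq\R^k\times\R$, let $\len(G)$ be the total length of $G\cap(\Z^k\times\R)$.

\begin{lemma}\label{lem:len}
Let $G$ be a symmetric convex body and $k=O(1)$. Then $\len(G)=\Omega(\vol G)$. If $O(1)\,G$ contains a point $(e_j,\theta_j)$ for each unit vector $e_j\in\Z^k$, then also $\len(G)=O(\vol G)$.
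\end{lemma}
\begin{proof}
By averaging, some translate of $G/2$ has $\len$ at least $\vol(G/2)$. Subtracting one of its points in $\Z^k\times\R$ moves it into $G$. For the upper bound, attach to each point of $G\cap(\Z^k\times\R)$ the half-open parallelotope spanned by the $(e_j,\theta_j)$. The resulting set has volume $\len(G)$ and lies in $O(1)\,G$.
\end{proof}

We use the following standard facts.

\begin{fact}[Vertex rounding]\label{fact:round}
A point in a product of simplices can be replaced by one that agrees with it on $q$ given linear functions and is a vertex in all but $q$ of the factors.
\end{fact}

\begin{fact}[Fixed dimension \cite{GLS88,LLL82}]\label{fact:dim}
Consider a rational polytope in fixed dimension, of bit complexity $\Ot(1)$, given by an optimization or separation oracle. With $\Ot(1)$ calls one can solve linear programs over it and find optimal multipliers. If it is a symmetric body $G$, one can find a symmetric parallelotope between $G$ and $O(1)\,G$.

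Given a lattice of fixed rank, a norm given in this way or Euclidean, and $r>0$, one can \emph{prune at radius $r$}. This means finding a sublattice that contains all vectors of norm at most $r$, together with a basis of it consisting of vectors of norm $O(r)$. (Drop the last vectors of an LLL-reduced basis while their Gram--Schmidt norms are large.)
\end{fact}

\begin{fact}[Triangle range searching \cite{Mat92,CSW92}]\label{fact:range}
For $s$ points in the plane with labels in a commutative semigroup, the sum over a triangle can be found in $\Ot(\sqrt s)$ time after $\Ot(s)$ preprocessing. For any fixed $\eta'>0$ and $s\le s'\le s^2$, it can also be found in $\Ot(s^{1+\eta'}/\sqrt{s'})$ time after $\Ot(s'^{\,1+\eta'})$ preprocessing.
\end{fact}

\begin{lemma}[Hashing, cf.\ \cite{CL15}]\label{lem:hash}
Let two sparse arrays have indices of size $\poly(Q)$, and let $s$ be a known bound on the size of the sumset of their index sets. With high probability, their $(\min,+)$-convolution with witnesses can be found in $\Ot(s^\rho)$ time.
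\end{lemma}
\begin{proof}
Fold both arrays modulo a random prime of size $\Ot(s)$, keeping minima, and convolve cyclically. With probability at least $1/2$, a given sum is alone in its residue class, and then its witness is optimal. Repeat $O(\log Q)$ times.
\end{proof}

\subsection{Two Pigeonhole Lemmas}
\begin{lemma}\label{lem:core}
From any set of items one can delete at most $L(s+1)$, so that each remaining item lies in a relation among the remaining items that avoids any $s$ prescribed other items.
\end{lemma}
\begin{proof}
While some item fails the condition, delete it and record its blocking set of at most $s$ items. Suppose more than $L(s+1)$ items are deleted. Going through them in order, we can select $L$ of them, none lying in the blocking set of an earlier selected one. They support a relation. The earliest item of this relation was not blocked, a contradiction.
\end{proof}

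\begin{lemma}\label{lem:rank}
On any set of items, consider the integer vectors $m$ with $\|\theta a-m\|_\infty\le3/K$ for some $|\theta|\le1/\delta$. They span a space of dimension at most $3d$.
\end{lemma}
\begin{proof}
Suppose $3d+1$ of them are independent. Integer coefficients in $[0,K^{0.9}]$ give at least $Q^{2.7}$ distinct combinations $m$. Each has $\|\theta a-m\|_\infty\le1/10$ for some $|\theta|\le K/\delta\le Q^{2.1}$. Two of these $\theta$ are within $1/2$ of each other, which forces their vectors $m$ to be equal.
\end{proof}

\section{Main Algorithm}

\subsection{Reduction to Problem~\ref{prob}}
\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:list}]
Take $a_i=p_i/\pmax$ and $c_i=w_i$. Let $H_0$ be the longest feasible prefix in decreasing order of $p_i/w_i$. An optimal set has value within $1$ of $a(H_0)$. Solve Problem~\ref{prob} with accuracy $\eps/3$. Return the feasible listed set with the largest recorded value, or $\emptyset$ if there is none.
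\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), estimate $\opt$ within a factor two by the greedy algorithm and apply Theorem~\ref{thm:main}.

For (b), let $t\le n$ be the cardinality bound and $\opt$ the constrained optimum. Try all $O(\log n)$ powers of two $U$ that could satisfy $\opt\le U<2\opt$, and keep the best feasible answer. Add $t$ items of zero profit and zero weight. Then add $4U$ to every profit and $W+1$ to every weight, and set the capacity to $t(W+1)+W$.

A feasible set of the new instance has at most $t$ items. If it has exactly $t$, its old weight is at most $W$. If it has $t-j$ items with $j\ge1$, its old weight is below $(j+1)(W+1)$. Next-fit then splits it into at most $2j+1$ sets that were feasible, so its new profit is at most $4(t-j)U+3jU\le4tU-U$. The new optimum is therefore $4tU+\opt$, and the largest new profit is at most $5U$. Apply Theorem~\ref{thm:main} with accuracy $\eps/10$.
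\end{proof}

\subsection{Solving Problem~\ref{prob} via Geometry}

\subsubsection{Definitions}
\begin{definition}
A \emph{node} $\nu=(Z,H,\omega,h)$ consists of items $Z\subseteq[n]$, a \emph{center} $H\subseteq Z$, \emph{tolls} $\omega_i\le K^{-5}$ for $i\in Z$, and a width $h\ge K^6$. The tolls are powers of two. The node \emph{covers} $X\subseteq Z$ if
\[
\omega(X\triangle H)\le1\qquad\text{and}\qquad|a(X)-a(H)|\le h .
\]
The root has $Z=[n]$, $H=H_0$, all tolls equal to $1/Q$, and $h=K^6$.
\end{definition}

Every node we create will have $\omega_i\ge Q^{-2}$ and $h=O(K^6)$.

\paragraph{Frequencies and size.}
The set $\cU\subseteq\R^Z\times\R$ of \emph{displacements} consists of the pairs $(y+y',\sigma)$ with
\[
\|y\|_\infty\le1,\quad \textstyle\sum_i\omega_i|y_i|\le1,\quad \|y'\|_1\le K^5,\quad|\sigma|\le\Delta,\quad|a\cdot(y+y')+\sigma|\le h .
\]
For $m\in\R^Z$ and $\theta\in\R$, let $\|(m,\theta)\|$ be the maximum of $(\theta a-m)\cdot y+\theta\sigma$ over $(y,\sigma)\in\cU$. Then
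\begin{equation}\label{eq:norm}
\|\theta a-m\|_\infty\le K^{-5}\|(m,\theta)\|,\qquad|\theta|\le\|(m,\theta)\|/\Delta .
\end{equation}
In particular, if $m$ is integral and $\|(m,\theta)\|=O(R)$, then $m\cdot u=0$ for every relation $u$ on $Z$, because $|m\cdot u|=O(LR/K^5)<1$.

We say that $\theta$ has \emph{range at most $r$} if $\|(m,\theta)\|\le r$ for some $m\in\Z^Z$. Let $\mu(r)$ be the Lebesgue measure of the set of such $\theta$. The \emph{size} of the node is
\[
N=\frac1{\Delta\,\mu(R)} .
\]
By \eqref{eq:norm} and the bound $\|(0,\theta)\|\le|\theta|h$, we have $1/(2R)\le N\le h/\Delta$.

\begin{lemma}\label{lem:coord}
There are independent vectors $m^1,\dots,m^k\in\Z^Z$, constant on buckets, with $k\le3d$ and the following properties. Each $m^j$ satisfies $\|(m^j,\theta_j)\|=O(R)$ for some $\theta_j$. Every integral $m$ with $\|(m,\theta)\|\le R$ for some $\theta$ is an integer combination of them.
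\end{lemma}

Appendix~\ref{app:coord} constructs these vectors. By \eqref{eq:norm}, their entries are at most $Q^2$ in size. Put
\[
v_i=(m^1_i,\dots,m^k_i,a_i),\qquad e=(0,\dots,0,1),\qquad \pi(y,\sigma)=\textstyle\sum_iy_iv_i+\sigma e .
\]
Let $B\subseteq\R^{k+1}$ be a symmetric parallelotope between $\pi(\cU)$ and $O(1)\,\pi(\cU)$. It is full-dimensional, and $v_i\in K^{-5}B$ for all $i\in Z$.

We regard $(\lambda,\theta)\in\R^k\times\R$ as the functional $u\mapsto\theta u_{k+1}-\sum_j\lambda_ju_j$. Its maximum on $\pi(\cU)$ is $\|(\sum_j\lambda_jm^j,\theta)\|$. Primes will denote the data of a second node $\nu'$.

\begin{lemma}\label{lem:size}
\begin{enumerate}
\item[(a)] $\mu(R)=\Theta(R^{k+1}/\vol B)$.
\item[(b)] Let $\nu'$ be a node with $Z'\subseteq Z$ and $\pi(\cU')\subseteq O(1)\,G$, where $G\supseteq B/(2M^2)$ is a symmetric convex body. Then $N'=O(N\vol G/\vol B)$.
\item[(c)] Let $\lambda=\Ot(1)$. The numbers $a\cdot y+\sigma$ with $y\in\Z^Z$ and $(y,\sigma)\in\lambda\cU$ meet only $K^{O(1)}N$ of the intervals $[j\delta,(j+1)\delta)$, $j\in\Z$.
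\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\le R$ and $G\supseteq B/(2M^2)$. The points of $rG^\circ$ have norm at most $2M^2R$. So by \eqref{eq:norm}, an integral $\lambda$ with $(\lambda,\theta)\in rG^\circ$ is determined by $\theta$. By Lemma~\ref{lem:len}, the numbers $\theta$ that occur in this way have measure $\Omega(r^{k+1}/\vol G)$.

Taking $G=B$ gives $\mu(r)=\Omega(r^{k+1}/\vol B)$. The upper bound in (a) follows from Lemma~\ref{lem:coord} and the second part of Lemma~\ref{lem:len}. For (b), take $r$ to be a small constant times $R$. All the numbers $\theta$ above then have range at most $R$ in $\nu'$.

For (c), take $\lambda\ge1$ and let $T$ be the set of these numbers for $2\lambda$ in place of $\lambda$. It contains every interval that we count. If $\theta$ has range at most $1/(20\lambda)$, then $\dist(\theta t,\Z)\le1/10$ for all $t\in T$, so $|\widehat{1_T}(\theta)|\ge|T|/2$. Parseval's identity gives
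\[
|T|\le\frac4{\mu(1/(20\lambda))}=\Ot(R^{k+1})\,N\Delta .
\]
Finally, $R^{k+1}\le K^{10}$ and $\Delta=K^5\delta$.
\end{proof}

\paragraph{The linear program.}
Let $C_0=\sum_ic_i$ and $\Lambda=K^5C_0$. We add $2(k+1)$ \emph{artificial} items, used only in the linear program. They have cost $\Lambda$ and toll $0$, lie outside $H$, and their vectors $v_i$ are the centers of the facets of $2B$. Define
\begin{align*}
\cP&=\{(x,\sigma):0\le x_i\le1,\ \textstyle\sum_i\omega_i|x_i-H_i|\le2,\ |\sigma|\le\Delta\},\\
\pos(x,\sigma)&=\pi(x-H,\sigma),\qquad g(z)=\min\{c\cdot x:(x,\sigma)\in\cP,\ \pos(x,\sigma)=z\}.
\end{align*}
The function $g$ is convex and nonnegative, and $g\le(k+2)\Lambda$ on $2B$. For $z\in B$ and $\gamma>0$, let $S(z,\gamma)$ be the Macbeath region of the epigraph of $g$ at $(z,g(z)+\gamma)$, moved to the origin. Its projection to $\R^{k+1}$ is
\[
\bar S(z,\gamma)=\{u:g(z+u)+g(z-u)-2g(z)\le2\gamma\}.
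\]

\begin{lemma}\label{lem:cell}
Write $S=S(z,\gamma)$ and $\bar S=\bar S(z,\gamma)$, and let $\ell$ be a subgradient of $g$ at $z$.
\begin{enumerate}
\item[(a)] If $(u,\zeta)\in S$, then $|\zeta-\ell(u)|\le\gamma$. If $u\in\bar S$ and $|\zeta-\ell(u)|\le\gamma$, then $(u,\zeta)\in3S$.
\item[(b)] $\bar S\subseteq2\bar S(z,\gamma/2)$. For $u\in\bar S$ we have $g(z+u)-g(z)-\ell(u)\le2\gamma\|u\|_{\bar S}$.
\item[(c)] If $z'-z\in\lambda\bar S$ with $\lambda\le1/2$, then $(1-2\lambda)S\subseteq S(z',\gamma)\subseteq(1+2\lambda)S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $g(z\pm u)\ge g(z)\pm\ell(u)$ and $(0,\gamma)\in S$. Part (b) holds because $g(z+u)+g(z-u)-2g(z)$ is convex in $u$, vanishes at $0$, and is at least $g(z+u)-g(z)-\ell(u)$.

For (c), write $z'=z+\lambda u$ with $(u,\zeta)\in S$. The function $t\mapsto g(z)+\gamma+t\zeta-g(z+tu)$ is concave and nonnegative on $[-1,1]$, with value $\gamma$ at $0$. Its value at $\lambda$ is therefore within $\lambda\gamma$ of $\gamma$. Hence $(z',g(z')+\gamma)\in(z,g(z)+\gamma)+2\lambda S$, and Lemma~\ref{lem:mac} applies.
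\end{proof}

\paragraph{The children.}
Let $I$ be the segment $[-\Delta/5,\Delta/5]\,e$. Take a grid of $O(M^3)^{k+1}=K^{O(1)}$ points in $B$ such that each point of $B$ differs from a grid point by an element of $B/M^3$.

We make children for every power of two $\gamma\in[1/2,\,2(k+2)\Lambda]$ and each $\kappa\in\{1,M\}$. Call a grid point $z$ \emph{admissible} if $\bar S(z,\gamma)$ contains $B/(2M)$ and $I$. For such $z$, put
\[
B_z=\big(\bar S(z,\gamma)/\kappa+I\big)\cap B,\qquad\text{so that}\quad B/(2M^2)\subseteq B_z\subseteq2\bar S(z,\gamma).
\]
Select a maximal set of admissible points for which the bodies $z+B_z/1000$ are disjoint. Each selected point gives a child $\nu(\gamma,\kappa,z)$ in three steps. Here $C$ is a power of two that is sufficiently large in terms of $d$.
\begin{enumerate}
\item Take optimal multipliers for the linear program $g(z)$. Let $H^z$ be the set of items of $Z$ with negative reduced cost.
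\item Let $t_i$ be a power of two within a constant factor of $\|(v_i,c_i)\|_{S(z,\gamma)}$. Put $\omega'_i=(\kappa/C)\max\{\omega_i,t_i\}$ and $Z^\circ=\{i\in Z:\omega'_i\le K^{-5}\}$.
\item Delete $K^5$ successive bases from $Z^\circ$, leaving $Z'$. The child is $(Z',H^z\cap Z',\omega',Ch)$.
\end{enumerate}

An item has reduced cost zero only if $c_i$ equals a fixed linear function of $(v_i,\omega_i(1-2H_i))\in\R^{k+2}$. Any $k+3$ of these vectors have an integer dependence with coefficients at most $Q^{10d}$. Since the costs are generic, at most $k+2$ items have reduced cost zero. So $H^z$ agrees with any optimal solution at $z$ on all but $k+2$ items of $Z$. It follows that
\begin{equation}\label{eq:center}
\omega(H^z\triangle H)\le3,\qquad|a(H^z)-a(H)|=O(h).
\end{equation}

We grow the tree from the root, stopping at depth $6d^2$ or when $Z$ is empty.

\subsubsection{Roadmap}
The proof of Theorem~\ref{thm:list} rests on three lemmas. The first says that the children are small in total. The second says that one of them makes progress. The third bounds the work. Put $F=(L+1)K^5$.

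\begin{lemma}\label{lem:total}
Every child has $\cU'\subseteq O(1)\,\cU$ and $N'=O(N\vol B_z/\vol B)$. The sizes of the children add up to $\Ot(N)$.
\end{lemma}
\begin{proof}
The first claim holds because $\omega'\ge\omega/C$ and $h'=Ch$. For $(y,\sigma)\in\cU'$ we have $\sum_i\omega'_i|y_i|\le2$, and each $v_i$ has $\bar S(z,\gamma)$-norm $O(\omega'_i/\kappa)$. Hence $\pi(\cU')\subseteq O(1)\,B_z$, and Lemma~\ref{lem:size}(b) applies. For fixed $\gamma$ and $\kappa$, the bodies $z+B_z/1000$ are disjoint subsets of $2B$. There are $\Ot(1)$ pairs $(\gamma,\kappa)$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $\nu$ covers $X$, then there are a child $\nu'=\nu(\gamma,\kappa,z)$ and a set $X'\subseteq Z$ such that:
\begin{enumerate}
\item[(a)] $c(X')\le c(X)$ and $|a(X')-a(X)|\le3\Delta$;
\item[(b)] $\nu'$ covers $X'\cap Z'$, and $X'$ differs from $H^z$ in at most $F$ items of $Z\setminus Z'$;
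\item[(c)] either $\kappa=M$ or $N'=\Ot(N/M)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:work}
The children of a node of size $N$ can be constructed in $K^{O(1)}N$ time plus $K^{O(1)}N$ triangle range queries. Each query concerns the points $(a_i,c_i)$ of one bucket. For each child, the same bounds allow us to compute the value and cost of $H^z\setminus Z'$, and to list the $F$ cheapest additions to $H^z$ and the $F$ cheapest removals from $H^z$ in each bucket of $Z\setminus Z'$.
\end{lemma}

Lemma~\ref{lem:work} is proved in Appendix~\ref{app:work}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
\emph{Tables.} Each node computes a table of subsets of its items. A leaf stores only $H$. An internal node does the following for each child.

It extends every set of the child's table by $H^z\setminus Z'$, and gives the resulting set $Y$ the index $\lfloor a(Y)/\delta\rfloor$. It colors the flips listed in Lemma~\ref{lem:work} at random with $F^2$ colors. It then processes the colors in turn, allowing at most one flip of each color and at most $F$ flips in all. Flipping item $i$ changes the index by $\pm b_i$ and the cost by $\pm c_i$. For each index and each number of flips, only the cheapest set is kept. This takes $O(F^3)$ applications of Lemma~\ref{lem:hash}, and it is repeated for $O(\log Q)$ colorings. Finally the node keeps, over all children, the cheapest set for each value of $\lfloor a(Y)/\delta\rfloor$. Sets are stored by pointers, together with their exact values and costs. The output is the table of the root.

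\emph{Correctness.} The root covers $X$. Apply Lemma~\ref{lem:progress} repeatedly to obtain a path down the tree. Each step divides $N/\min_i\omega_i$ by at least $\sqrt M$. Indeed, if $\kappa=M$, then $N'=O(N)$ and the tolls grow by a factor of at least $M/C$. Otherwise $N'=\Ot(N/M)$ and the tolls fall by a factor of at most $C$. The ratio is at most $Q^3=M^{3d^2}$ at the root, and it exceeds $1$ at every node with $Z\ne\emptyset$. So the path reaches a node without items by depth $6d^2$. That node's table contains the only set it covers.

Now go back up the path. The set $X'$ of Lemma~\ref{lem:progress} needs at most $F$ flips outside $Z'$. Replace them by equally many cheapest flips of the same bucket and direction. This preserves the index and does not raise the cost. With high probability some coloring separates these flips. An index determines the value up to $O(F\delta)=\Ot(\Delta)$. So each level adds $\Ot(\Delta)$ to the error in value and never increases the cost. The total error is $\Ot(\Delta)\le\eps/2$.

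\emph{Running time.} Every set $Y$ considered at a node satisfies $(Y-H,0)\in\Ot(1)\,\cU$. This follows by induction from Lemma~\ref{lem:total}, \eqref{eq:center}, and the fact that a single flip lies in $K^{-5}\cU$. By Lemma~\ref{lem:size}(c), all index sumsets have size $K^{O(1)}N$. By Lemma~\ref{lem:size}(a), the algorithm knows such a bound.

By Lemma~\ref{lem:total}, the sizes of all nodes add up to $\Ot(K^6/\Delta)=K^{O(1)}/\eps$. So the tables take $K^{O(1)}\sum_\nu N_\nu^\rho\le K^{O(1)}\eps^{-\rho}$ time, and there are $K^{O(1)}/\eps$ range queries.

We answer the queries with Fact~\ref{fact:range}. If $n\ge\eps^{-2}$, the first structure costs $\Ot(n)+K^{O(1)}\sqrt n/\eps$, and $\sqrt n/\eps\le(n/\eps)^{2/3}$. Otherwise put $t=(n\eps^2)^{-1/3}$, and use the second structure with $s'=s\min(s,t)$ for a bucket of $s$ items. Up to factors $K^{O(1)}Q^{O(\eta')}$, preprocessing costs $nt=(n/\eps)^{2/3}$, and the queries cost $(1+\sqrt{n/t})/\eps=1/\eps+(n/\eps)^{2/3}$.

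Large $d$ and small $\eta'$ give \eqref{eq:time}. Here we use that $\eps^{-\rho}\le(n/\eps)^{2/3}$ when $n\ge\eps^{-2}$. To recover a listed set, follow its pointers to a leaf and locate each item in the descriptions of the nodes on that path (Appendix~\ref{app:work}).
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:progress}}

\paragraph{Step 1: the region that belongs to $X$.}
Let $z_0=\pos(X,0)\in B$, and let $\ell$ be a subgradient of $g$ at $z_0$. The \emph{excess}
\[
\ex(x,\sigma)=c\cdot x-g(z_0)-\ell(\pos(x,\sigma)-z_0)
\]
is an affine function that is nonnegative on $\cP$. The coefficient of $x_i$ in it is $\bar c_i=c_i-\ell(v_i)$. We omit $\sigma$ when it is zero.

Starting from $X$, flip an item of $Z$ as long as doing so lowers $\ex+\frac12$ by at least a $K^{-4}$ fraction. For the first $K^5$ flips we remain in $\cP$, and $\ex(X)\le C_0$. So the process stops after flipping a set $E$ of $\Ot(K^4)$ items. Put $X^-=X\triangle E$ and $\gamma_0=\ex(X^-)+\frac12$. Note that $\omega(X^-\triangle H)\le1.1$.

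Let $\gamma$ be the least power of two with $\gamma\ge\gamma_0$ and $\bar S(z_0,\gamma)\supseteq B/M$. Since $0\le g\le(k+2)\Lambda$ on $2B$, this $\gamma$ is in the range that the algorithm tries. Write $S=S(z_0,\gamma)$, $\bar S=\bar S(z_0,\gamma)$ and $p=(z_0,g(z_0)+\gamma)$. For $i\in Z$ put
\[
\omega^*_i=\omega_i+\|(v_i,c_i)\|_S .
\]
By Lemma~\ref{lem:cell}(a) and $v_i\in K^{-5}B$,
\begin{equation}\label{eq:item}
|\bar c_i|\le\gamma\omega_i^*,\qquad\|v_i\|_{\bar S}\le\min\{\omega^*_i,\,M/K^5\}.
\end{equation}

Call $(x,\sigma)\in\cP$ \emph{near} if its position is in $z_0+\bar S$ and its excess is at most $2\gamma$. The near points form a compact convex set. By \eqref{eq:item} it contains $(X^-,0)$. By Lemma~\ref{lem:cell}(b) it contains every optimal solution at every position in $z_0+\bar S$. By Lemma~\ref{lem:cell}(a), the image $(\pos(x,\sigma),c\cdot x)$ of a near point lies in $p+3S$. So by Lemma~\ref{lem:mac}, the Macbeath region at that image is contained in $4S$.

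Apply this to $X^-$. Both points $(X^-,\pm\Delta)$ lie in $\cP$ and have nonnegative excess, so
\begin{equation}\label{eq:slack}
\Delta e\in4\bar S,\qquad|\ell(\Delta e)|\le\gamma .
\end{equation}
We also claim that every near point satisfies
\begin{equation}\label{eq:sum}
\textstyle\sum_{i\in Z}\omega^*_i\,|x_i-X^-_i|=O(1).
\end{equation}
The midpoint of $(x,\sigma)$ and $(X^-,0)$ is near, and its toll distance from $H$ is at most $1.55$. It stays in $\cP$ if we add any $t\in\R^Z$ with $|t_i|\le|x_i-X_i^-|/10$, since such a $t$ has toll at most $0.31$. Hence $\sum_it_i(v_i,c_i)\in4S$ for all such $t$. The norm of $S$ is at most a sum of absolute values of $O(1)$ functionals of dual norm $O(1)$. Choosing the signs of $t$ for each functional separately gives \eqref{eq:sum}.

\paragraph{Step 2: the two candidate children.}
Let $z_1$ be a grid point with $z_1-z_0\in B/M^3\subseteq\bar S/M^2$. By Lemma~\ref{lem:cell}(c) and \eqref{eq:slack}, it is admissible for $\gamma$. Fix $\kappa\in\{1,M\}$. By maximality, $z_1+B_{z_1}/1000$ meets $z+B_z/1000$ for some selected $z$. Apply Lemma~\ref{lem:cell}(c) at a common point. It shows that $S(z,\gamma)$ and $S(z_1,\gamma)$ both agree with $S$ within a factor $1.01$. Consequently
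\begin{equation}\label{eq:shift}
z-z_0=u'+\sigma'e,\qquad\|u'\|_{\bar S}\le\frac1{400\kappa},\qquad|\sigma'|\le\frac\Delta{2500},\qquad\|z-z_0\|_{\bar S}\le\frac1{200}.
\end{equation}
The tolls of the child $\nu(\gamma,\kappa,z)$ are $\omega'_i=\Theta(\kappa\omega_i^*/C)$. Let $y^z$ be an optimal solution at $z$. It is near.

Suppose that $X'$ satisfies (a). Then (b) follows from the condition
\begin{equation}\label{eq:cover}
X'\triangle H^z\ \text{ consists of $\Ot(K^4)$ items and a set of $\omega^*$-toll $O(1/\kappa)$.}
\end{equation}
Indeed, the constant here will not depend on $C$, so the second set has $\omega'$-toll at most $1/2$. The $\Ot(K^4)$ items add at most $\Ot(1/K)$ to the toll inside $Z'$. Outside $Z'$ there are at most $K^5/2+\Ot(K^4)+LK^5\le F$ differences, the last term counting the deleted bases. Finally $F\le h$, so \eqref{eq:center} gives the width condition.

For $\kappa=1$, the set $X'=X$ satisfies \eqref{eq:cover}, by \eqref{eq:sum} applied to $y^z$. \emph{So we are done if the child with $\kappa=1$ has size $\Ot(N/M)$.}

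This happens if $\gamma\ge2\gamma_0$. In that case $\bar S(z_0,\gamma/2)\not\supseteq B/M$, so $\bar S\not\supseteq2B/M$ by Lemma~\ref{lem:cell}(b). Then $B_z\subseteq3\bar S\cap B$ lies in a central slab of $B$ of relative width $6/M$. Hence $\vol B_z=O(\vol B/M)$, and Lemma~\ref{lem:total} applies. From now on we assume $\gamma<2\gamma_0$.

\paragraph{Step 3: blocks and characters.}
We set aside some items on which we will later choose at random. Let
\[
Z_1=\{i\in Z\setminus E:\omega_i^*\le K^{-3}\},\qquad J=16L^4K^2\log^2Q .
\]
Apply Lemma~\ref{lem:core} to $Z_1$ with $s=JL$. This deletes $\Ot(K^2)$ items and leaves a set $Z_2$. Let $A_0$ be the union of $J$ successive bases of $Z_2$, and let $Z_3=Z_2\setminus A_0$. Every item of $A_0$ lies in a relation whose other items are in $Z_3$.

Let $V\subseteq\R^{Z_3}$ be spanned by $a$, the $m^j$, and the integer vectors described in Lemma~\ref{lem:rank}. It has dimension $O(1)$. Put
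\[
\cY=\{y\in[-1,1]^{Z_3}:\textstyle\sum_i\omega^*_i|y_i|\le1\}.
\]
Choose $O(1)$ points $y^j\in\cY$ whose images in the dual of $V$ span a parallelotope of maximum volume. By Cramer's rule,
\[
\max_{y\in\cY}\chi\cdot y=O\big(\max_j|\chi\cdot y^j|\big)\qquad\text{for all }\chi\in V .
\]

For each $j$ and each scale $\lambda=M^{-2}2^{-t}$, with integer $0\le t\le\log Q$, take $200\log^2Q$ copies of the vector $\lambda y^j$. The scales of all these copies add up to $\Ot(M^{-2})<1$. So the copies form a fractional assignment of items, in which an item enters a copy with the sign of $y^j_i$. Apply Fact~\ref{fact:round}, preserving the toll of each copy and its image under $V$, and discard the $\Ot(1)$ items that remain fractional. This turns the copies into vectors $D\in\{0,\pm1\}^{Z_3}$ with disjoint supports. Each has $\omega^*$-toll at most $\lambda$, and
\begin{equation}\label{eq:block}
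|\chi\cdot D-\lambda\chi\cdot y^j|\le\Ot(\|\chi\|_\infty)\qquad\text{for all }\chi\in V .
\end{equation}
The \emph{blocks} are these vectors and the unit vectors of the items of $A_0$. Their total support $A$ has $\omega^*(A)=\Ot(M^{-2})$.

A \emph{character} is a pair $(\psi,\theta)\in[-\frac12,\frac12]^k\times[-10/\Delta,10/\Delta]$. On $Z_2$ we write
\[
\phi=\theta a+\textstyle\sum_j\psi_jm^j=m'+\chi,\qquad m'\text{ integral},\quad\|\chi\|_\infty\le\frac12 .
\]
The character is \emph{major} if $\sum_D\dist(\phi\cdot D,\Z)^2\le\log^2Q$, where the sum is over all blocks. We claim that a major character satisfies
\begin{equation}\label{eq:major}
\|\chi\|_\infty\le1/K,\qquad\max_{y\in\cY}\chi\cdot y=O(M^2),\qquad|\chi\cdot D|\le1/3\ \text{ for every block }D .
\end{equation}

For a relation $u$ we have $|\phi\cdot u|=|\theta a\cdot u|\le10L/K^5$. On one of the $J$ bases, all $|\chi_i|$ are at most $\log Q/\sqrt J=1/(4L^2K)$. Relations with that basis give $|\chi_i|\le1/(2LK)$ on $Z_3$. Relations with $Z_3$ then give $|\chi_i|\le1/K$ on $A_0$. This is the first bound. It implies that $m'$ vanishes on all relations in $Z_2$.

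Next put $\theta'=\theta+\sum_j\psi_j\theta_j$. By \eqref{eq:norm}, $|\theta'|\le1/\delta$ and $\|\theta'a-m'\|_\infty\le2/K$. So $m'$ and $\chi$, restricted to $Z_3$, lie in $V$. Suppose $|\chi\cdot y^j|>M^2/4$ for some $j$. Since $|\chi\cdot y^j|\le Q$, some scale has $|\lambda\chi\cdot y^j|\in[1/8,1/4]$. By \eqref{eq:block}, each of its $200\log^2Q$ blocks has $\dist(\phi\cdot D,\Z)\ge1/10$, so the character is not major. Hence $|\chi\cdot y^j|\le M^2/4$ for all $j$, which gives the other two bounds.

\paragraph{Step 4: a new frequency makes the child small.}
Suppose that for some major character, $m'$ is not in the span of $m^1,\dots,m^k$ on $Z_3$. We show that the child with $\kappa=1$ has size $\Ot(N/M)$.

To a point $(\lambda_0,\lambda,\vartheta)\in\R\times\R^k\times\R$ associate the vector $\tilde\chi=\vartheta a-\lambda_0m'-\sum_j\lambda_jm^j$ on $Z_3$. The point $\xi=(1,-\psi,\theta)$ gives $\chi$. For $r\le R$, consider the body
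\[
G=r\big(\{0\}\times B^\circ+[-M^{-2},M^{-2}]\,\xi\big).
\]
By \eqref{eq:norm} and \eqref{eq:major}, every point of $G$ satisfies $\|\tilde\chi\|_\infty<1/2$ and $|\vartheta|=O(r/\Delta)$. It also satisfies
\begin{equation}\label{eq:range}
|\tilde\chi\cdot y|=O(r)\qquad\text{for all }y\in\cY\text{ with }|a\cdot y|\le h .
\end{equation}

Take two points of $G$ with integral $(\lambda_0,\lambda)$ and the same $\vartheta$. They have the same $\tilde\chi$, so by independence they have the same $\lambda_0$. Their difference then lies in $\{0\}\times2rB^\circ$, and it is zero by \eqref{eq:norm}. By Lemmas~\ref{lem:len} and~\ref{lem:size}(a), the numbers $\vartheta$ of such points therefore have measure
\[
\Omega(\vol G)=\Omega\big((r/R)^{k+2}\,M\mu(R)\big).
\]
It remains to show that each of them has range $\Ot(r)$ in the child. Then a suitable $r=R/\Ot(1)$ gives $N'=\Ot(N/M)$.

The items of $Z^\circ$ have $\omega_i^*=O(K^{-5})$, so all but $\Ot(K^4)$ of them lie in $Z_3$. Hence at least $K^5/2$ of the bases deleted from $Z^\circ$ lie in $Z_3$. From each of these that is nonempty, pick an item with the largest $|\tilde\chi_i|$. The signed indicator of the picked items, scaled by a constant, is a vector to which \eqref{eq:range} applies. So on one of these bases, all $|\tilde\chi_i|$ are $O(r/K^5)$.

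Every item of $Z'$ forms a relation with that basis. Let $\hat\chi$ be $\vartheta a$ minus the nearest integer vector on $Z'$. We obtain
\[
\|\hat\chi\|_\infty\le O(Lr/K^5)+L\delta|\vartheta|=\Ot(r/K^5),
\]
and $\hat\chi=\tilde\chi$ on $Z'\cap Z_3$. Now take a displacement $(y+y',\sigma)$ of the child. The part of $y$ on $Z_3$ has $\omega^*$-toll $O(1)$ and value $O(h)$, so it contributes $O(r)$ by \eqref{eq:range}. The rest of $y$, together with $y'$, has $\ell_1$-norm $O(K^5)$ and contributes $\Ot(r)$. The slack contributes $|\vartheta|\Delta=O(r)$. So $\vartheta$ has range $\Ot(r)$, as required.

From now on we may assume that for every major character, $m'$ is a real combination of the $m^j$ on $Z_3$. Both sides vanish on relations, so the same identity holds on $A_0$. Thus:
\begin{equation}\label{eq:linear}
\text{each major character has a linear map $\Psi$ with $\Psi(e)=\theta$ and $\chi_i=\Psi(v_i)$ on $Z_2$.}
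\end{equation}

\paragraph{Step 5: a cheap fractional point.}
We now use the child with $\kappa=M$. Let $z$, $u'$, $\sigma'$ and $y^z$ be as in Step~2 for this child.

Given a near point $(x,\sigma)$, define $\Phi(x,\sigma)$ by overwriting some coordinates. Artificial items get $0$, the items of $Z\setminus Z_2$ get their values in $X^-$, and the items of $A$ get $1/2$. We claim that this moves the position by an element of $\Ot(M^{-2})\,\bar S$ and raises the excess by at most $\Ot(M^{-2})\,\gamma$. There are four kinds of coordinates.
\begin{itemize}
\item \emph{Artificial items.} Since $g\ge0$, the last coordinate on $S$ is at most $g(z_0)+\gamma=O(C_0)$. So near points cost $O(C_0)$, and their artificial coordinates are $O(K^{-5})$. Each unit removed moves the position by an element of $2B\subseteq2M\bar S$. It raises the excess by at most $\gamma$, because $X^-$ together with an artificial item has nonnegative excess.
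\item \emph{Items of $E$.} Moving them to $X^-$ only lowers the excess. By \eqref{eq:item}, the position moves by $\Ot(M/K)$ in the norm of $\bar S$.
\item \emph{Other items outside $Z_2$.} By \eqref{eq:sum} and $|Z_1\setminus Z_2|=\Ot(K^2)$, they change by $O(K^3)$ in total. By the stopping rule of Step~1, each unit raises the excess by at most $\gamma/K^4$. By \eqref{eq:item}, each unit moves the position by at most $M/K^5$.
\item \emph{Items of $A$.} Use \eqref{eq:item} and $\omega^*(A)=\Ot(M^{-2})$.
\end{itemize}

Put $\tau=1/M$, and consider the points $\Phi((1-\tau)y^z+\tau x)$ for near $x$. Their positions form a compact convex set. By the claim, this set comes within $\Ot(M^{-2})\,\bar S$ of every point of $z_0+(1-\tau)(z-z_0)+\tau\bar S$. Comparing support functions, it contains $z_0+(1-\tau)(z-z_0)+\frac\tau2\bar S$. By \eqref{eq:item} and \eqref{eq:shift}, it therefore contains $\pos(X^-,0)+(1-\tau)\sigma'e$.

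Let $(x^*,\sigma^*)$ be one of our points with this position. Then
\[
\textstyle\sum_i(x^*_i-X^-_i)v_i=\sigma_0e,\qquad\text{where }\sigma_0=(1-\tau)\sigma'-\sigma^*,\quad|\sigma_0|\le2\Delta .
\]
By Lemma~\ref{lem:cell}(b) and \eqref{eq:shift}, $y^z$ has excess at most $\gamma/100$. So $\ex(x^*,\sigma^*)\le\gamma/50$. Using \eqref{eq:slack} and $\gamma_0>\gamma/2$, we get
\begin{equation}\label{eq:cheap}
c\cdot x^*-c(X^-)\le\frac\gamma{50}-\Big(\gamma_0-\frac12\Big)+\frac\gamma{2500}\le\frac12-\frac\gamma4 .
\end{equation}
By \eqref{eq:sum}, the $\omega^*$-distance between $x^*$ and $y^z$ on $Z_2$ is $O(1/M)$.

Now round $x^*$ on $Z_2\setminus A$. Apply Fact~\ref{fact:round}, preserving $\sum_ix_iv_i$, $\bar c\cdot x$ and the $\omega^*$-distance to $H^z$, and then round the $O(1)$ remaining coordinates arbitrarily. The result $\bar x$ equals $1/2$ on $A$ and is integral elsewhere. It satisfies
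\begin{equation}\label{eq:bar}
\textstyle\sum_i(\bar x_i-X^-_i)v_i=\sigma_0e+\sum_{i\in Z_2}t_iv_i\quad\text{for some $t$ with }\|t\|_1=O(1).
\end{equation}

\paragraph{Step 6: an integral point.}
Let $Y=\bar x+\frac12\sum_D\pm D$, with an independent uniform sign for each block. This is a set, and it agrees with $X^-$ outside $Z_2$. We show that with positive probability
\begin{equation}\label{eq:hit}
\textstyle\sum_i(Y_i-X^-_i)v_i=(\sigma_0+s)e\qquad\text{for some }|s|\le\Delta/10 .
\end{equation}

We use the following test function from \cite{CE03}:
\[
f(t)=\frac{\sin^2\pi t}{(\pi t)^2(1-t^2)},\qquad\hat f(\theta)=1-|\theta|+\frac{\sin2\pi|\theta|}{2\pi}\quad\text{for }|\theta|\le1 .
\]
Its Fourier transform $\hat f$ vanishes outside $[-1,1]$, is nonnegative and has integral $1$. Also $f(t)\le0$ for $|t|\ge1$. Write $w=Y-X^-$. It suffices to show that
\[
\mathbb E\Big[\mathbf 1\{m^j\cdot w=0\text{ for all }j\}\,f\Big(\tfrac{a\cdot w-\sigma_0}{\Delta/10}\Big)\Big]
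=\int\tfrac\Delta{10}\,\hat f\big(\tfrac{\theta\Delta}{10}\big)\ \mathbb E\big[\exp(2\pi\mathrm i\,(\phi\cdot w-\theta\sigma_0))\big]\,d\psi\,d\theta
\]
is positive. The integral is over all characters. Since $w$ is integral, the inner expectation equals
\[
\exp\big(2\pi\mathrm i\,(\chi\cdot(\bar x-X^-)-\theta\sigma_0)\big)\prod_D\cos(\pi\,\chi\cdot D).
\]
For a character that is not major, its modulus is at most $\exp(-\log^2Q)$. For a major character, the cosines are positive by \eqref{eq:major}. Moreover, \eqref{eq:linear} and \eqref{eq:bar} give
\[
\chi\cdot(\bar x-X^-)-\theta\sigma_0=\textstyle\sum_it_i\chi_i=O(1/K),
\]
so the real part is positive. Finally, if $|\theta|$ and all $|\psi_j|$ are at most $Q^{-4}$, the real part is at least $1/2$. These last characters contribute at least $Q^{-O(d)}$, which exceeds $\exp(-\log^2Q)$. This proves \eqref{eq:hit}.

Fix a set $Y$ satisfying \eqref{eq:hit}. By \eqref{eq:item} and \eqref{eq:slack},
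\[
c(Y)-c\cdot x^*=\bar c\cdot(Y-x^*)+\ell(se)\le\Ot(M^{-2})\,\gamma+\gamma/10 .
\]
With \eqref{eq:cheap} this gives $c(Y)-c(X^-)<1/2$. Costs are integers, so $c(Y)\le c(X^-)$.

Put $X'=Y\triangle E$. Since $Y$ and $X^-$ agree on $E$, we have $X'-X=Y-X^-$, and (a) follows. On $Z_2$, the set $X'$ is within $\omega^*$-toll $O(1/M)$ of $H^z$. Outside $Z_2$ it differs from $H^z$ in $\Ot(K^4)$ items, by \eqref{eq:sum} applied to $y^z$. So \eqref{eq:cover} holds with $\kappa=M$, which gives (b) and (c). \qed

\section{Open Problems}
\begin{itemize}
\item Can a loss of $\eps\pmax$ be achieved in $\Ot(n+\eps^{-\rho})$ time? The term $(n/\eps)^{2/3}$ comes only from answering about $1/\eps$ planar range queries exactly. Approximate answers might be enough.
\item Can the algorithm be made deterministic? Randomness is used for generic costs, color coding and hashing.
\item Does the result extend from one cardinality constraint to laminar matroid constraints?
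\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:coord}}\label{app:coord}
Take a basis $\{i_1,\dots,i_s\}$ of $Z$. For each bucket of $Z$, fix a representation $b_i=\sum_lu_{il}b_{i_l}$ with $u_{il}\in\{0,\pm1\}$. Use the trivial representation for the buckets of basis items.

Call an integral $m$ \emph{short} if $\|(m,\theta)\|\le R$ for some $\theta$. A short vector vanishes on relations, so
\begin{equation}\label{eq:extend}
m_i=\textstyle\sum_lu_{il}m_{i_l}\qquad\text{for all }i\in Z .
\end{equation}
For $j\le s$, give $\Z^j$ the Euclidean norm
\[
|x|_j^2=\min_\theta\Big(\delta^2\theta^2+\sum_{l\le j}(\theta a_{i_l}-x_l)^2\Big).
\]
By \eqref{eq:norm}, the restriction of a short vector to $i_1,\dots,i_j$ has norm at most $LR/K^5\le K^{-2}$.

Start with $\mathcal L_0=\{0\}$, and obtain $\mathcal L_j$ by pruning $\mathcal L_{j-1}\times\Z$ at radius $K^{-2}$. By induction, $\mathcal L_j$ contains the restrictions of all short vectors. Its basis vectors have norm $O(K^{-2})$, so its rank is at most $3d$ by Lemma~\ref{lem:rank}. Every pruning step therefore takes place in fixed rank.

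Finally, extend the vectors of $\mathcal L_s$ to $Z$ by \eqref{eq:extend}, and prune at radius $R$ in the norm $\min_\theta\|(m,\theta)\|$. The resulting basis is $m^1,\dots,m^k$. \qed

\section{Proof of Lemma~\ref{lem:work}}\label{app:work}
\paragraph{Description of a node.}
By Lemma~\ref{lem:size}(c), applied to single items, $Z$ meets only $K^{O(1)}N$ buckets. For each of them we store an arrangement of $\Ot(K^5)$ lines in the $(a,c)$-plane. On each face, of any dimension, membership in $Z$, membership in $H$ and the toll are constant, and we store them. At the root, one line per bucket cannot describe an arbitrary $H_0$. So we build separate range structures for the items inside and outside $H_0$, and keep separate arrangements for the two parts throughout.

Passing to a child preserves this form. Within a bucket the coordinates $m^j_i$ are constant, so $(v_i,c_i)$ is an affine function of the point $(a_i,c_i)$. The sign of the reduced cost is then decided by one line for each toll and each value of $H_i$. We take $t_i$ to be a parallelotope norm approximating that of $S(z,\gamma)$, rounded to a power of two. Only $O(\log Q)$ of its levels matter, and each needs $O(1)$ lines. The $\Ot(K^5)$ items of the deleted bases are cut out by horizontal lines, since generic costs are distinct. The depth is constant, so the number of lines stays $\Ot(K^5)$, and there are $K^{O(1)}$ faces per bucket.

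\paragraph{Queries.}
Range queries give the sum of $(1,a_i,c_i)$ over a face cut by $O(1)$ lines. They also give its items with extreme $a_i$ or $c_i$. This yields the value and cost of $H^z\setminus Z'$. The $F$ cheapest flips of each direction in a bucket are found by repeating an extremal query, cutting off the previous answer each time.

\paragraph{Convex geometry.}
The function $g$ is defined by one inequality and $k+1$ equations over the zonotope of vectors $(\pos(x,\sigma),\,c\cdot x,\,\sum_i\omega_i|x_i-H_i|)$. A linear function is optimized over this zonotope by cutting each face with one line and summing. The same method handles the part $y$ of a displacement, with the toll as an extra coordinate. The part $y'$ needs only the extreme $a_i$ in each bucket.

So one oracle call takes $K^{O(1)}N$ queries. By Fact~\ref{fact:dim}, $K^{O(1)}$ calls give the last pruning step of Appendix~\ref{app:coord}, the body $B$, the admissible points, the packings, the multipliers and the approximating parallelotopes. All numbers have $\Ot(1)$ bits.

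\paragraph{Bases.}
To find a basis, scan one item from each bucket while storing all signed sums of the $b_i$ chosen so far, each with a representation. Choose an item exactly when its $b_i$ is not stored. The store is updated fewer than $L$ times, and it has size $K^{O(1)}N$ by Lemma~\ref{lem:size}(c). This also provides the representations needed in Appendix~\ref{app:coord}. Each of the $K^{O(1)}$ children needs $K^5$ such scans. \qed

\end{document}
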